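# The nullcone of pairs: a short proof of bijective normalization, and counterexamples to rational singularities

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g$ be a semisimple Lie algebra over an algebraically closed field $\Bbbk$ of characteristic zero. Let $\mathfrak b$ be a Borel subalgebra with nilradical $\mathfrak u$. Let $\mathcal B\subset\mathfrak g^2$ be the set of pairs lying in a common Borel subalgebra. The *nullcone* $\mathcal N\subset\mathcal B$ consists of the pairs whose two members are nilpotent.

The main theorem of Zaiter [Z] asserts that

* (a) $\mathcal N$ is closed and irreducible;
* (b) the normalization morphism $\widetilde{\mathcal N}\to\mathcal N$ is bijective;
* (c) $\widetilde{\mathcal N}$ has rational singularities.

Theorem 1.3 of [Z] also asserts (c) for the normalization $\widetilde{\mathcal B}$.

**This theorem cannot be proved at full strength, because (c) is false.** We give a short proof of (a) and (b), and we disprove (c).

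### Previous results

Irreducibility of $\mathcal N$ and the resolution used below are due to Kraft and Wallach [KW]. Statement (b) is proved in [Z]. Statement (c) holds for $\mathfrak{sl}_2$ (Snowden [S]) and for $\mathfrak{sl}_3$ (Vilonen and Xue [VX]). Hemelsoet and Voorhaar [HV] showed that $\mathcal N$ is not normal in type $G_2$. Charbonnel and Zaiter [CZ] showed that $\mathcal N$ has rational singularities if and only if it is Cohen–Macaulay.

Vilonen and Xue also showed that the analogue of (c) for $r$-tuples fails in general. For $\mathfrak{sl}_6$ they found $H^5(G/B,\mathfrak b^{\otimes4})\ne0$. This contradicts [Z, Proposition 6.1], whose proof identifies the cotangent bundle of $G/B$ with $G\times_B\mathfrak u^*$ instead of $G\times_B\mathfrak u$.

Their class, however, comes from four times the middle simple root. It therefore belongs to the summand $S^4\mathfrak b$, which occurs in the Koszul term $\Lambda^4(\mathfrak b^{\oplus r})$ only for $r\geq4$. So it does not decide (c). I know of no earlier counterexample for pairs.

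### Results

**Theorem 1.** *The set $\mathcal N$ is closed and irreducible of dimension $3\dim\mathfrak u$, and its normalization morphism is bijective.*

**Theorem 2.** *For $\mathfrak g=\mathfrak{so}_{2n}$ with $n\ge6$, the variety $\widetilde{\mathcal N}$ does not have rational singularities.*

**Theorem 3.** *Suppose that $\mathfrak g$ has a simple factor of type $D_n$ with $n\geq6$, of type $E_7$ or $E_8$, or of any type and sufficiently large rank. Then neither $\widetilde{\mathcal N}$ nor $\widetilde{\mathcal B}$ has rational singularities, and $\widetilde{\mathcal N}$ is not Cohen–Macaulay. In particular, (c) holds for only finitely many simple Lie algebras.*

Theorems 2 and 3 are the new results. The method is to compute an Euler characteristic by a $2\times2$ recursion, and then exhibit more global sections than it allows. The sections are words in two matrices. No computer calculation is used. I do not determine the finite list of simple algebras for which (c) holds.

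## 2. Proof of Theorem 1

Let $G\supset B$ be connected groups with Lie algebras $\mathfrak g\supset\mathfrak b$. Put
$$Y=G\times_B\mathfrak u^2=\{(\mathfrak b',x,y):x,y\in[\mathfrak b',\mathfrak b']\}.$$
This is a smooth irreducible variety of dimension $3\dim\mathfrak u$. The projection $\pi:Y\to\mathfrak g^2$ is projective with image $\mathcal N$. A regular nilpotent element lies in exactly one Borel subalgebra, so $\pi$ is birational onto $\mathcal N$. This proves the first assertions.

The map $\pi$ factors through a surjection $Y\to\widetilde{\mathcal N}$. Since normalization has finite fibres, it remains to show that the fibres of $\pi$ are connected.

Let $\mathfrak b_0,\mathfrak b_1$ lie in the fibre over $(x,y)$. They contain a common Cartan subalgebra, and so correspond to two Weyl chambers. Join these chambers by a segment that crosses walls one at a time. Every root occurring in $x$ or $y$ is positive at both ends of the segment, hence along all of it.

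At a crossing point $\xi$, the elements $x,y$ therefore lie in the nilradical of the parabolic subalgebra defined by $\xi$. The Borel subalgebras of this parabolic form a projective line in the fibre, and this line joins the Borel subalgebras of the two adjacent chambers. These lines connect $\mathfrak b_0$ to $\mathfrak b_1$. ∎

Chains of lines are the classical tool for connectedness of Springer fibres, and are also used in [Z]. Here convexity replaces the induction on reduced expressions.

## 3. An Euler characteristic

The variety $\widetilde{\mathcal N}$ is normal and affine, and $Y$ resolves it. So (c) is equivalent to
$$H^i(Y,\mathcal O_Y)=0\quad\text{for all }i>0.\tag{V}$$
The variety $Y$ depends only on $[\mathfrak g,\mathfrak g]$, so we may allow $G$ to be reductive.

For a finite-dimensional $G$-module $M$, put
$$H^i(M)=(H^i(Y,\mathcal O_Y)\otimes M)^G,\qquad \chi(M)=\sum_i(-1)^i\operatorname{ch}H^i(M)\in\mathbb Z[[q,t]].$$
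Here $\operatorname{ch}$ is the character for the action of $GL_2$ on pairs: $q$ and $t$ record the degrees in $x$ and $y$. An equivariant polynomial map $\mathfrak g^2\to M$ gives an element of $H^0(M)$. That element is zero exactly when the map vanishes on $\mathcal N$.

Write $z^\gamma$ for the characters of a maximal torus of $B$, and call the roots of $\mathfrak u$ positive. Then
$$\chi(M)=\operatorname{CT}\Big[M\prod_{\alpha>0}\phi(z^{-\alpha})\Big],\qquad \phi(v)=\frac{1-v}{(1-qv)(1-tv)}.\tag{1}$$
Here $\operatorname{CT}$ is the constant term on the torus, and a module is identified with its character.

To see (1), note that $H^i(Y,\mathcal O_Y)$ is the cohomology of the bundle $G\times_B\Bbbk[\mathfrak u^2]$ on $G/B$. The character of $\Bbbk[\mathfrak u^2]$ supplies the denominators. By the Borel–Weil–Bott theorem, $G\times_B\Bbbk_\gamma$ has invariant cohomology only when $\gamma=\rho-w\rho$ for a Weyl group element $w$. In that case the cohomology is one-dimensional and lies in degree $\ell(w)$. Weyl's identity $\sum_w(-1)^{\ell(w)}z^{w\rho-\rho}=\prod_{\alpha>0}(1-z^{-\alpha})$ now gives (1). This is Hesselink's argument [H] with two parameters.

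### Removing one variable

We evaluate (1) one variable at a time, in the spirit of Jing's vertex operators [J]. Put
$$e=qt,\qquad h_m=q^m+q^{m-1}t+\dots+t^m.$$
Let $G_n$ be $SO_{2n}$ or $GL_n$, with standard module $V_n$. Let $\chi_n$ be the functional on the right of (1). It makes sense for all $n\geq0$, with $V_0=0$.

Let $z$ be the first torus coordinate of $G_{n+1}$, and write $U=V_n$. In both series, the positive roots involving $z$ are the $z/v$, where $v$ runs through the weights of $U$. Hence
$$\chi_{n+1}(P)=\chi_n(DP),$$
where $DP$ is the constant term in $z$ of $P\prod_v\phi(v/z)$.

From $\phi(v)=1+(h_1-1)v+(h_2-h_1)v^2+\cdots$ we get
$$\prod_v\phi(v/z)=1+\frac{(h_1-1)U}{z}+\frac{(h_2-h_1)S^2U+(e-h_1+1)\Lambda^2U}{z^2}+\cdots.$$
So $D$ fixes $1$ and kills negative powers of $z$. Using $U^2=S^2U+\Lambda^2U$, we also get
$$D(U+z)=h_1U,\qquad D\begin{pmatrix}\Lambda^2U+zU\\ S^2U+zU+z^2\end{pmatrix}=A\begin{pmatrix}\Lambda^2U\\S^2U\end{pmatrix},\qquad A=\begin{pmatrix}h_1&h_1-1\\ e&h_2\end{pmatrix}.\tag{2}$$

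We use a variable $s$ to record $n$. Since $h_1h_2-eh_1=h_3$,
$$\det(1-sA)=\Delta-\eta,\qquad \Delta=(1-qs)(1-ts),\qquad \eta=h_2s-h_3s^2.$$
Call $a+b-n$ the *excess* of the monomial $q^at^bs^n$. In the expansion
$$\frac1{\Delta-\eta}=\frac1\Delta+\frac\eta{\Delta^2}+\frac{\eta^2}{\Delta^3}+\cdots\tag{3}$$
the successive terms have excess $0,1,2,\dots$.

## 4. Proof of Theorem 2

Let $G=SO_{2n}$, so that $\mathfrak g=\Lambda^2V_n$. Let $F=\Bbbk\langle x,y\rangle$ be the free associative algebra, and let $E$ be the span of $x$ and $y$. Let $F^\pm$ be the eigenspaces of the anti-automorphism of $F$ with $x\mapsto-x$ and $y\mapsto-y$.

An element of $F^-$, evaluated on two skew operators, is skew. This gives a $GL_2$-equivariant map $F^-\to H^0(\mathfrak g)$. The next lemma shows that it is injective in degree $n$.

**Lemma 4.** *For $n\geq3$, no nonzero homogeneous element of $F$ of degree $n$ vanishes on the nullcone of $\mathfrak{so}_{2n}$.*

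*Proof.* Take a basis $v_1,\dots,v_n,v_{-n},\dots,v_{-1}$ of $V_n$ with $(v_i,v_j)=\delta_{i,-j}$. Fix $1\le k<n$. Define skew operators by
$$X_i:\ v_i\mapsto v_{i+1},\quad v_{-i-1}\mapsto-v_{-i}\qquad(1\le i<n),$$
$$X_n:\ v_n\mapsto v_{-k},\quad v_k\mapsto-v_{-n},$$
with all other basis vectors sent to zero. They are strictly triangular in this basis. Hence $(x,y)=(\sum a_iX_i,\sum b_iX_i)$ lies in $\mathcal N$ for all $c_i=(a_i,b_i)\in\Bbbk^2$.

An element of $F$ of degree $n$ corresponds to an $n$-linear form $f$ on $\Bbbk^2$, in such a way that its value at $(x,y)$ is
$$\sum f(c_{i_1},\dots,c_{i_n})X_{i_n}\cdots X_{i_1}.$$
There are exactly two paths from $v_1$ to $v_{-k}$, one through $v_n$ and one through $v_{-n}$. If the element vanishes on $\mathcal N$, the corresponding matrix entry gives
$$f(c_1,\dots,c_n)+(-1)^{n-k+1}f(c_1,\dots,c_{k-1},c_n,c_{n-1},\dots,c_k)=0.$$
For $k=n-1$, this says that the transposition $(n-1,n)$ sends $f$ to $-f$. For $k=n-2$, it says that the transposition $(n-2,n)$ fixes $f$. Their product has order $3$ and sends $f$ to $-f$. Hence $f=0$. ∎

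**Lemma 5.** *If $a,b\geq2$ and $a+b=n$, the coefficient of $q^at^b$ in $d_n=\chi_n(\Lambda^2V_n)-\operatorname{ch}F^-$ is*
$$4-(a-2)(b-2).$$

*Proof.* Put $\lambda_n=\chi_n(\Lambda^2V_n)$ and $\mu_n=\chi_n(S^2V_n)$. We have $V_{n+1}=U+z+z^{-1}$. Up to negative powers of $z$,
$$\Lambda^2V_{n+1}=(\Lambda^2U+zU)+1,\qquad S^2V_{n+1}=(S^2U+zU+z^2)+1.$$
So (2) gives
$$\binom{\lambda_{n+1}}{\mu_{n+1}}=A\binom{\lambda_n}{\mu_n}+\binom11,\qquad\lambda_0=\mu_0=0.\tag{4}$$

Put $f^\pm=\operatorname{ch}F^\pm$. The decompositions $F=\Bbbk\oplus(E\otimes F)$ and $F=\Bbbk\oplus E\oplus(E\otimes F\otimes E)$ give
$$f^-+f^+=1+h_1(f^-+f^+),\qquad f^+=1+ef^-+h_2f^+.$$
These equations say that $(f^-,f^+)$ is a fixed point of (4). Thus $d_n$ satisfies the linear recurrence given by the characteristic polynomial of $A$. Since $d_0=-f^-$ and $d_1=1-f^-$,
$$\sum_{n\geq0} d_ns^n=\frac{s-f^-\bigl(1+s-(h_1+h_2)s\bigr)}{\Delta-\eta}.$$

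The series $f^-$ begins with $h_1$. So the numerator is $s-h_1s$ plus terms of positive excess. By (3), the part of excess $0$ is $s\eta/\Delta^2-h_1s/\Delta$. The required number is therefore the coefficient of $q^at^b$ in
$$\frac{h_2-h_3}{(1-q)^2(1-t)^2}-\frac{q+t}{(1-q)(1-t)}.$$
For $0\le i,j\le3$, the coefficient of $q^at^b$ in $q^it^j/((1-q)^2(1-t)^2)$ is $(a+1-i)(b+1-j)$. Summing gives
$$(3ab-2)-(4ab-2a-2b-4)-2=4-(a-2)(b-2).\qquad∎$$

*Proof of Theorem 2.* Let $n\ge6$. Let $m(\cdot)$ denote the multiplicity of the simple $GL_2$-module of highest weight $(n-3,3)$. It equals the coefficient of $q^{n-3}t^3$ minus the coefficient of $q^{n-2}t^2$. By Lemma 5,
$$\sum_i(-1)^i\,m(H^i(\mathfrak g))=m(F^-)-(n-5).$$
By Lemma 4, $m(H^0(\mathfrak g))\geq m(F^-)$. Therefore
$$\sum_{i\text{ odd}}m(H^i(\mathfrak g))\ \geq\ n-5\ >\ 0,$$
and (V) fails. ∎

This completes the disproof of (c). The last two sections prove Theorem 3.

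## 5. The variety $\mathcal B$, Levi subalgebras, and the Cohen–Macaulay property

Put $Z=G\times_B\mathfrak b^2$. The map $Z\to\mathcal B$ is projective and surjective. For general $(x,y)\in\mathfrak b^2$, the bracket $[x,y]$ is regular nilpotent, so $\mathfrak b$ is the only Borel subalgebra containing $x$ and $y$. Thus $Z$ resolves $\widetilde{\mathcal B}$. Consequently $\widetilde{\mathcal B}$ has rational singularities if and only if $H^{>0}(Z,\mathcal O_Z)=0$.

**Lemma 6.** *Let $G$ be reductive.*

1. *Condition (V) holds if and only if $H^{>0}(Z,\mathcal O_Z)=0$.*
2. *If (V) holds for $G$, it holds for every Levi subgroup $L$.*
3. *If $\widetilde{\mathcal N}$ is Cohen–Macaulay, then (V) holds.*

*Proof.* (1) The group $B$ acts trivially on $\mathfrak b/\mathfrak u$. So one passes from $Z$ to $Y$ through a chain of subbundles $Z'\supset Z''$, where $Z''$ is cut out in $Z'$ by a fibrewise linear function $\ell$. Each step gives exact sequences
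$$H^i(\mathcal O_{Z'})\xrightarrow{\ \ell\ }H^i(\mathcal O_{Z'})\to H^i(\mathcal O_{Z''})\to H^{i+1}(\mathcal O_{Z'}).$$
Vanishing of higher cohomology thus passes from $Z'$ to $Z''$. Conversely, if $H^i(\mathcal O_{Z''})=0$, then $\ell$ acts surjectively on $H^i(\mathcal O_{Z'})$. This space is nonnegatively graded and $\ell$ has degree one, so the space is zero.

(2) We may assume that $L$ is a standard Levi subgroup. Put $B_L=B\cap L$, and let $Z_L$ be the analogue of $Z$ for $L$. For $x\in\mathfrak l$, put $\delta(x)=\det(\operatorname{ad}x|_{\mathfrak g/\mathfrak l})$, and let $\mathfrak l^\circ=\{\delta\neq0\}$.

The action map $G\times\mathfrak l^\circ\times\mathfrak g\to\mathfrak g^2$ is smooth, because $[\mathfrak g,x]+\mathfrak l=\mathfrak g$ for $x\in\mathfrak l^\circ$. The pullback of $Z$ along this map is $G\times Z^\circ$, where $Z^\circ\subset Z$ is the preimage of $\mathfrak l^\circ\times\mathfrak g$. Hence $Z^\circ$ is smooth of pure dimension $\dim\mathfrak l+\dim\mathfrak b$. By (1) and flat base change, $H^{>0}(\mathcal O_{Z^\circ})=0$.

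The closed subvariety $L\times_{B_L}((\mathfrak b\cap\mathfrak l^\circ)\times\mathfrak b)$ of $Z^\circ$ has the same dimension, so it is a connected component. It is a vector bundle over the open set $\{\delta(x)\ne0\}$ of $Z_L$. It follows that $H^i(\mathcal O_{Z_L})[1/\delta]=0$ for $i>0$.

Now $H^i(\mathcal O_{Z_L})$ is a finitely generated $\Bbbk[\mathfrak l^2]$-module, so its support is closed. The support is stable under scaling and under translation of $x$ by the centre of $\mathfrak l$, since these operations lift to $Z_L$. If it were nonempty, it would contain $(0,0)$, and hence $(x,0)$ for every central $x$. But $\delta(x)\neq0$ for general central $x$. So the module is zero, and (1) gives (V) for $L$.

(3) Kempf's criterion [KM, Theorem 5.10] says that a normal Cohen–Macaulay variety $X$ has rational singularities if some resolution $f:Y\to X$ satisfies $f_*\omega_Y=\omega_X$.

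Over the open set where $x$ or $y$ is regular, $f:Y\to\widetilde{\mathcal N}$ is bijective, hence an isomorphism by Zariski's main theorem. The complement of this set has codimension at least two both in $Y$ and in $\widetilde{\mathcal N}$. Hence $f_*\omega_Y=\omega_{\widetilde{\mathcal N}}$, and the criterion applies. (Compare [CZ, Theorem 1.1(iii)].) ∎

## 6. Type A

**Proposition 7.** *Condition (V) fails for $GL_n$ when $n$ is sufficiently large.*

Let $F_n\subset F$ be the span of the words of length less than $n$. A symmetric tensor in $F_n\otimes F_n$, evaluated at $(x,y)$, acts on $V_n\otimes V_n$ and preserves $\Lambda^2V_n$. This gives a bigraded map
$$S^2F_n\to H^0(\operatorname{End}\Lambda^2V_n).$$
Let $K_n$ be its kernel in bidegree $(n-5,6)$. If (V) holds, then $\dim K_n$ is at least the coefficient of $q^{n-5}t^6$ in
$$P_n=\operatorname{ch}S^2F_n-\chi_n(\operatorname{End}\Lambda^2V_n).$$
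So the proposition follows from the next two lemmas.

**Lemma 8.** *The coefficient of $q^{n-5}t^6$ in $P_n$ is $n^2/2+O(n)$.*

*Proof.* Now $V_{n+1}=U+z$. By (2), the series $g_n=\chi_n(V_n\otimes V_n^*)$ satisfies $g_{n+1}=h_1g_n+1$. Hence $g_n=\operatorname{ch}F_n$. Put
$$\lambda_n=\chi_n(\Lambda^2V_n\otimes\Lambda^2V_n^*),\qquad \mu_n=\chi_n(S^2V_n\otimes\Lambda^2V_n^*).$$
Since $\Lambda^2V_{n+1}^*=\Lambda^2U^*+z^{-1}U^*$, formula (2) gives
$$\binom{\lambda_{n+1}}{\mu_{n+1}}=A\binom{\lambda_n}{\mu_n}+\binom{g_n}{h_1g_n}.$$

The pair $(\operatorname{ch}S^2F_n,\operatorname{ch}\Lambda^2F_n)$ satisfies the same recursion, with the extra term $\sigma_n=\operatorname{ch}S^2(E^{\otimes n})$ in the first row. For the first row, use $F_{n+1}=F_n\oplus E^{\otimes n}$ and $h_1^n=1+(h_1-1)g_n$. For the second row, use $F_{n+1}=\Bbbk\oplus(E\otimes F_n)$.

Both pairs vanish at $n=0$. Subtracting the two recursions gives
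$$\sum_{n\geq0} P_ns^n=\frac{s(1-h_2s)\sum_n\sigma_ns^n}{\Delta-\eta}.$$
We have $\sigma_0=1$, $\sigma_1=h_2$ and $\sigma_2=h_2^2+e^2$, and $\sigma_n$ has degree $2n$. So the numerator is $s+e^2s^3$ plus terms of excess at least $2$. By (3), the part of excess $1$, evaluated at $s=1$, is
$$\frac{(h_2-h_3)^2}{(1-q)^3(1-t)^3}+\frac{q^2t^2}{(1-q)(1-t)}.$$
The coefficient of $t^6$ in the first summand is $R(q)/(1-q)^3$ for a polynomial $R$. At $q=1$ we have $h_2-h_3=-t^3$, so $R(1)=1$. The second summand has bounded coefficients. The lemma follows. ∎

**Lemma 9.** *The dimension of $K_n$ is bounded independently of $n$.*

*Proof.* Write an element of $K_n$ as $\sum\kappa(w,w')\,w\otimes w'$, with $\kappa$ symmetric. The words $w,w'$ have total length $n+1$, and together they contain six letters $y$. Each has length at least $2$. Set $\kappa=0$ on all other pairs.

*Two relations.* An acyclic directed graph on $n$ vertices, with edges labelled $x$ or $y$, defines a point of $\mathcal N$ through its two adjacency matrices. The entry $w_{ik}$ counts the paths from $i$ to $k$ that spell $w$. Vanishing on $\Lambda^2V_n$ gives
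$$\sum\kappa(w,w')(w_{ik}w'_{jl}-w_{il}w'_{jk})=0.$$

Take words $p,p',r,r'$ of total length $n-3$, and a word $c$ of length $2$. Start with a path spelling $c$. Attach two paths spelling $p$ and $p'$ that lead into its first vertex, and two paths spelling $r$ and $r'$ that leave its last vertex. This graph has $n$ vertices. Let $i,j,k,l$ be the outer ends of the four attached paths. We obtain
$$\kappa(pcr,\ p'cr')=\kappa(pcr',\ p'cr).\tag{5}$$
Next take $c=yx$, and add an edge labelled $y$ parallel to the second edge of $c$. After cancelling two instances of (5), we obtain
$$\kappa(p\,yx\,r,\ p'\,yy\,r')+\kappa(p\,yy\,r,\ p'\,yx\,r')=\kappa(p\,yx\,r',\ p'\,yy\,r)+\kappa(p\,yy\,r',\ p'\,yx\,r).\tag{6}$$

*Special pairs.* The six letters $y$ cut $w$ and $w'$ into eight runs of $x$, some possibly empty. Call the pair *special* if at most one run has length at least $3$. There are at most $7\cdot8\cdot3^7$ special pairs. It suffices to show that $\kappa=0$ if $\kappa$ vanishes on special pairs. Assume that it does, and let $(w,w')$ be a pair that is not special.

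*Case 1: both words contain $xx$.* Applying (5) twice with $c=xx$ gives
$$\kappa(px^ar,\ p'x^br')=\kappa(px^{a'}r,\ p'x^{b'}r')$$
whenever $a+b=a'+b'$ and $a,b,a',b'\geq2$. So we can shorten all long runs of $w$ to length $2$ by lengthening one run of $w'$. We can then shorten all long runs of $w'$ by lengthening one run of $w$. The resulting pair is special, so $\kappa(w,w')=0$.

In the remaining cases we may assume by symmetry that $w'$ does not contain $xx$. Then $w$ has two runs of length at least $3$. For each of $c=xy$ and $c=yx$, we can therefore write $w=pcr$ with both $p$ and $r$ containing $xx$.

*Case 2: $w'$ contains both letters.* Then $w'=p'cr'$ for one of these two words $c$. Relation (5) reduces the pair to Case 1.

*Case 3: $w'=yy\,r'$ is a power of $y$.* Write $w=p\,yx\,r$ as above, and apply (6) with $p'$ empty. Both terms on the right vanish by Case 1. The second pair on the left is special or falls under Case 2. Hence $\kappa(w,w')=0$. ∎

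*Proof of Theorem 3.* The algebras $E_7$ and $E_8$ have Levi subalgebras of type $D_6$. A classical simple algebra of rank $n$ has a Levi subalgebra of type $A_{n-1}$. So (V) fails in every listed case, by Theorem 2, Proposition 7 and Lemma 6(2). Parts (1) and (3) of Lemma 6 give the remaining assertions. ∎

## References

[CZ] J.-Y. Charbonnel and M. Zaiter, *On the commuting variety of a reductive Lie algebra and other related varieties*, arXiv:1204.0377.

[HV] N. Hemelsoet and R. Voorhaar, *A computer algorithm for the BGG resolution*, arXiv:1911.00871.

[H] W. H. Hesselink, *Characters of the nullcone*, Math. Ann. 252 (1980), 179–182.

[J] N. Jing, *Vertex operators and Hall–Littlewood symmetric functions*, Adv. Math. 87 (1991), 226–248.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[KW] H. Kraft and N. R. Wallach, *On the nullcone of representations of reductive groups*, Pacific J. Math. 224 (2006), 119–139.

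[S] A. Snowden, *Singularities of ordinary deformation rings*, Math. Z. 288 (2018), 759–781.

[VX] K. Vilonen and T. Xue, *The null-cone and cohomology of vector bundles on flag varieties*, Represent. Theory 20 (2016), 482–498; arXiv:1505.07619.

[Z] M. Zaiter, *On related varieties to the commuting variety of a semisimple Lie algebra*, arXiv:1105.5921.
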